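\documentclass[aps,pra,reprint,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\VW}{\hat V_{\W}}
\newcommand{\Vres}{\hat V_{\mathrm{res}}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{Staggered-dimer scars and their revivals in arbitrarily long
weakly interacting Bose-Hubbard rings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Genuine many-body scars are quantum states that remain concentrated along
unstable classical modes. In Bose-Hubbard rings they have been found
numerically on staggered dimer modes, and their survival in long lattices has
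been conjectured. Here we prove that this scarring persists for $L\to\infty$
sites at any fixed filling, provided the interaction satisfies
$U/J\le L^{-3/2-\delta}$ for some $\delta>0$. All staggered dimer states then
stay in an explicit subspace of dimension $O(L^2)$, for a number of Lyapunov
times that diverges as a power of $L$. This subspace contains of the order of
$L^2$ asymptotic eigenstates in the middle of the spectrum, with at most
logarithmic entanglement and a macroscopic population of the dimer modes. For
the maximally imbalanced dimer we obtain the undamped occupancy oscillations in
closed form. At fillings of one or more, its return probability revives to
more than $0.29$ in the long-lattice limit, although the mode has $L-2$
unstable directions and linearized dynamics predicts an exponentially small
value.
\end{abstract}

\maketitle

Weak ergodicity breaking has become a central theme of many-body physics since
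long-lived oscillations were observed in Rydberg chains \cite{Bernien} and
attributed to scarring \cite{Turner}. In its original meaning, due to Heller
\cite{Heller}, a scar is a concentration of a quantum state along an
\emph{unstable} periodic orbit. Heller's argument requires a wave packet to come
back before the instability has spread it out. On a lattice the number of
unstable directions grows with the system size, so it is unclear whether
anything of this effect can remain in a long chain.

Hummel, Richter, and Schlagheck \cite{HRS} identified such genuine scars on the
staggered dimer modes of Bose-Hubbard (BH) rings. They found scarred eigenstates
for $L=4$ sites, and persistent oscillations for $L=8$ and $12$ at weak
coupling. For longer rings they gave a heuristic argument, again at weak
coupling, in which a symmetry factor $\propto L$ offsets the decay
$\propto1/L$ of Heller's indicator. Genuine scars have since been reported in
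static and driven spin chains \cite{Evrard,Pizzi,Ermakov,Schmid}. In the
scaling study of Ref.~\cite{Pizzi}, they enhance by a finite factor a
time-averaged return probability that is itself exponentially small in the
system size. Exact scars of algebraic origin are known in BH chains with a
three-body constraint \cite{Kaneko}. For the unconstrained ring the
long-lattice problem has, to our knowledge, remained open.

Here we solve it for weak coupling, in a window that shrinks as a power of the
ring length. We show that the unstable directions of a staggered dimer feed a
single collective degree of freedom, the bosonic analogue of Yang's $\eta$ pair
\cite{Yang}. The wave packet therefore does not disperse in Hilbert space. For
maximal imbalance it leaves the unstable mode and then returns to it with a
probability of order one. All proofs are given in the Supplemental material.

We consider $N=nL$ bosons on a ring of $L\in4\mathbb{N}$ sites, with $\hbar=1$
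and $\hat H=\hat H_0+U\hat V$, where
\begin{equation}\label{eq:H}
\begin{split}
\hat H_0&=-J\sum_l(\hat a^\dagger_{l+1}\hat a_l+\mathrm{h.c.}),\\
\hat V&=\frac12\sum_l\hat n_l(\hat n_l-1).
\end{split}
\end{equation}
Throughout, the filling $n>0$ and a number $\delta>0$ are fixed, and
\begin{equation}\label{eq:regime}
0<U/J\le L^{-3/2-\delta}.
\end{equation}
The letter $C$ denotes constants that depend only on $n$ and $\delta$. We are
interested in times $t\gtrsim1/U$, on which the interaction is not a small
perturbation: the product of $t$ with the interaction energy is at least of
order $L$.

The hopping has two zero modes, living on the odd and even sites, respectively:
\begin{equation}
\hat A=\sqrt{\tfrac2L}\sum_l\sin\tfrac{\pi l}{2}\,\hat a_l,\quad
\hat B=\sqrt{\tfrac2L}\sum_l\cos\tfrac{\pi l}{2}\,\hat a_l .
\end{equation}
The staggered dimer states of Ref.~\cite{HRS} are
$\ket{\pi_m}\propto(\hat A^\dagger)^{N-m}(\hat B^\dagger)^m\ket0$.
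They correspond to the periodic mean-field solutions
$(\psi_1,\psi_2,-\psi_1,-\psi_2,\ldots)$ with $|\psi_{1,2}|^2=n(1\pm z)$ and
imbalance $z=1-2m/N$. In the regime \eqref{eq:regime}, the $L-2$ pairs of
stability exponents transverse to these orbits become equal as $L\to\infty$, as
conjectured in Ref.~\cite{HRS} (Appendix~\ref{app:lyap}). For the maximally
imbalanced dimer $\ket{\pi_0}$ they are asymptotic to $\pm\lambda$ with
\begin{equation}
\lambda=nU .
\end{equation}
The linearized dynamics of these modes gives a return probability
$(\cosh\lambda t)^{-(L-2)}$ and hence no recurrence.

To go beyond linearization we introduce the pair operator
$\hat\eta=\sum_l(-1)^l\hat a_l^2$, which commutes with $\hat H_0$. We split it
into a zero-mode part $\hat D=\hat B^2-\hat A^2$ and a remainder
$\hat Q=\hat\eta-\hat D$, which acts only on the other modes. Let $\W$ be the
span of the orthonormal states
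\begin{equation}\label{eq:W}
\ket{n_A,n_B,p}\propto
(\hat A^\dagger)^{n_A}(\hat B^\dagger)^{n_B}(\hat Q^\dagger)^{p}\ket0
\end{equation}
with $n_A+n_B+2p=N$. This subspace has dimension $\lfloor(N+2)^2/4\rfloor$. It
contains every $\ket{\pi_m}$ and is annihilated by $\hat H_0$. The projection of
$\hat V$ onto it is
\begin{multline}\label{eq:VW}
\VW=E_*+\frac1{2L}\Bigl[\hat Q^\dagger\hat Q+\hat Q^\dagger\hat D
+\hat D^\dagger\hat Q-4\hat n_A\hat n_B\\
-4\hat p-\frac{24}{L}\hat p(\hat p-1)\Bigr],
\end{multline}
with $E_*=N(N-1)/L$.

Our first result is that $\W$ is asymptotically invariant. For every normalized
$\psi\in\W$ and all $t$,
\begin{equation}\label{eq:main}
\bigl\|\rme^{-\rmi\hat Ht}\psi-\rme^{-\rmi U\VW t}\psi\bigr\|
\le C\varepsilon\,(1+U|t|),
\end{equation}
where
\begin{equation}\label{eq:eps}
\varepsilon=L^{-1/2}+L^{1/2}(U/J)^{1/3}\to0 .
\end{equation}
This is a bound on the full many-body wave function, and it is effective for up
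to about $1/\varepsilon$ Lyapunov times. It rests on three facts. The only
nontrivial collisions that conserve both energy and momentum are those of pairs
with total momentum $\pi$, and they all have the same amplitude. The resonant
terms that distinguish between different pairs are self-averaging. Finally,
nearly resonant collisions are sufficiently rare
(Appendices~\ref{app:res} and \ref{app:nonres}).

Our second result concerns stationary states. Each normalized eigenvector $\phi$
of $\VW$, with eigenvalue $e$, has a dressed partner $\tilde\phi$ such that
\begin{equation}\label{eq:quasi}
\|\tilde\phi-\phi\|\le C\varepsilon,\qquad
\|(\hat H-Ue)\tilde\phi\|\le CU\varepsilon .
\end{equation}
The energy width of $\tilde\phi$ thus vanishes in units of $\lambda$, whereas
that of $\ket{\pi_0}$ is at least of order $\lambda\sqrt L$. These are
asymptotic scars in the sense of Ref.~\cite{Gotta}, with energies measured in
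units of $U$. Their energies $O(UL)$ lie in the middle of a spectrum of width of
order $JL$. Every state in $\W$ has entanglement entropy at most $3\ln(N+1)$, for
any bipartition of the sites. Moreover, for large $L$ and $\psi\in\W$,
\begin{equation}\label{eq:cond}
\langle\VW\rangle\le E_*\quad\Longrightarrow\quad
\langle\hat n_A+\hat n_B\rangle\ge N/7 ,
\end{equation}
to be compared with the infinite-temperature value $2n$. The premise holds for
at least $L^2/C$ orthonormal eigenvectors of $\VW$ and for all $\ket{\pi_m}$
(Appendix~\ref{app:cond}). By Eq.~\eqref{eq:main}, staggered dimers of
\emph{any} imbalance therefore keep a macroscopic population at the momenta
$\pm\pi/2$ at all times $t\ll1/(U\varepsilon)$.

Our third result is the long-lattice dynamics of $\ket{\pi_0}$ in closed form
(Appendix~\ref{app:dyn}). Define
\begin{equation}\label{eq:xpm}
\begin{gathered}
x_\pm=\tfrac16\Bigl(8n+1\pm\sqrt{16n^2+16n+1}\Bigr),\\
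\omega^2=\tfrac34x_+(1+x_-),\qquad
\kappa^2=\frac{x_-(1+x_+)}{x_+(1+x_-)} .
\end{gathered}
\end{equation}
As $L\to\infty$ at fixed $\tau=Ut$, the occupancy of each initially empty site
tends to
\begin{equation}\label{eq:wave}
x(\tau)=\frac{x_-\,\mathrm{sn}^2(\omega\tau,\kappa)}
{1+x_-\,\mathrm{cn}^2(\omega\tau,\kappa)},
\end{equation}
and that of the other sites tends to $2n-x(\tau)$. The convergence is uniform on
bounded intervals of $\tau$. The oscillation is undamped, and its maximum
$x_-<2n/3$ stays below the thermal value $n$. At unit filling,
$x_-=(9-\sqrt{33})/6\simeq0.54$. In terms of the complete elliptic integral
$K$, the period is
\begin{equation}\label{eq:period}
T=\frac{2K(\kappa)}{\omega U},\qquad
\lambda T=\ln(16n)+o(1)\quad(n\to\infty).
\end{equation}
This gives an exact relation between the oscillation period and the Lyapunov
exponent, for which Ref.~\cite{HRS} inferred a proportionality in short rings.

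The many-body wave function itself recurs. For $n\ge1$ and each fixed
$j=1,2,\ldots$,
\begin{equation}\label{eq:rev}
\lim_{L\to\infty}
\bigl|\langle\pi_0|\rme^{-\rmi\hat HjT}|\pi_0\rangle\bigr|^2
\ge\frac{1}{\sqrt{1+j^2}\,\cosh(1.53\,j)},
\end{equation}
while the limit is zero at times that are not multiples of $T$. The first
revival thus exceeds $0.29$. Equivalently, the spectral intensities of
$\ket{\pi_0}$ on the \emph{exact} eigenstates have a Fourier component of
modulus greater than $1/2$ at the period $T$. This banded spectrum is Heller's
signature of scarring, and here it is produced by a nonlinear return (compare
Ref.~\cite{KaplanHeller}). Superposing the wave packet along its trajectory
gives asymptotic eigenstates of width $o(\lambda)$ with
\begin{equation}\label{eq:strong}
\liminf_{L\to\infty}\frac{\langle\hat n_A\rangle}{N}
\ge1-\frac{1.53}{\lambda T}.
\end{equation}
At large filling these states concentrate completely on the unstable mode. The
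deficit is logarithmic, as for a hyperbolic fixed point in one dimension
\cite{CdV}.

Let us relate the mechanism to earlier work and state its limits. The special
role of collisions at total momentum $\pi$ is known from the kinetic theory of
the Hubbard chain \cite{FMS}, and the $\mathrm{su}(1,1)$ algebra of $\hat\eta$ is
noted in Ref.~\cite{Kaneko}. Elliptic oscillations that start from an unstable
state occur in collisionless BCS dynamics \cite{Barankov} and in mean-field
studies of the pulsating instability of lattice condensates \cite{Shrestha}. The
new elements here are the subspace $\W$ and the control of the full BH dynamics
with an extensive number of unstable modes. We do not treat $L\to\infty$ at
fixed $U/J$, and we do not prove that the exponent $3/2$ is optimal. Nor do we
show that an individual exact eigenstate is close to $\W$, or that the
surrounding classical motion is chaotic. A weaker statement on exact eigenstates
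is given in Appendix~\ref{app:sym}.

In summary, we have proved that scarring along staggered dimers survives the
long-lattice limit of weakly interacting BH rings, without any dynamical
constraint. It takes the form of a subspace of polynomial dimension that
contains asymptotic eigenstates and supports revivals of finite height. The
waveform \eqref{eq:wave} has no adjustable parameter and can be tested by
measuring sublattice populations. Whether it also describes local observables
when $L\to\infty$ is taken before $U\to0$ is a natural next question.

\section*{Supplemental material}
\appendix

\section{The resonant part of the interaction}\label{app:res}

\subsection{Resonance condition}

We set $J=1$ in Appendices~\ref{app:res} and \ref{app:nonres}, and measure
momenta from $\pi/2$:
\[
\hat b_q=L^{-1/2}\sum_l\rme^{-\rmi(\pi/2+q)l}\hat a_l,\qquad
\hat H_0=2\sum_q\sin q\;\hat n_q ,
\]
with $\hat n_q=\hat b_q^\dagger\hat b_q$ and $q\in(2\pi/L)\mathbb{Z}$ modulo
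$2\pi$. The zero modes are $q=0,\pi$. The remaining \emph{band modes} form
$M=L/2-1$ pairs $(q,-q)$ with $0<q<\pi$. One has
\[
\begin{gathered}
\hat A=\rmi(\hat b_0-\hat b_\pi)/\sqrt2,\qquad
\hat B=(\hat b_0+\hat b_\pi)/\sqrt2,\\
\hat D=\hat b_0^2+\hat b_\pi^2,\qquad
\hat Q=2\sum_{0<q<\pi}\hat b_q\hat b_{-q}.
\end{gathered}
\]
The interaction is a sum over \emph{quartets} $\bk=(k_1,\ldots,k_4)$ with
$\sum_ik_i=0$:
\begin{equation}
\hat V=\frac1{2L}\sum_{\bk}w(\bk),\qquad
w(\bk)=\hat b^\dagger_{k_1}\hat b^\dagger_{k_2}\hat b_{-k_3}\hat b_{-k_4}.
\end{equation}
Here $[\hat H_0,w(\bk)]=\Omega(\bk)w(\bk)$ with $\Omega=2\sum_i\sin k_i$. The
sum-to-product formulas give
\begin{equation}\label{eq:Omega}
|\Omega|=8\Bigl|\sin\frac{k_1+k_2}2\sin\frac{k_1+k_3}2
\sin\frac{k_2+k_3}2\Bigr| .
\end{equation}
A quartet is thus resonant, $\Omega=0$, if and only if two of its entries add up
to zero.

Let $\Vres$ be the sum of the resonant terms. Each of the conditions $k_1+k_3=0$
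and $k_2+k_3=0$ contributes $N(N-1)$, and $k_1+k_2=0$ contributes
$\hat\eta^\dagger\hat\eta$. Inclusion and exclusion over the three conditions
yields
\begin{multline*}
2L\Vres=2N(N-1)+\hat\eta^\dagger\hat\eta
-2\sum_{q=0,\pi}\hat b_q^{\dagger2}\hat b_q^2\\
-\sum_{0<q<\pi}\bigl[\hat b_q^{\dagger2}\hat b_q^2
+\hat b_{-q}^{\dagger2}\hat b_{-q}^2+4\hat n_q\hat n_{-q}\bigr].
\end{multline*}
Since $\hat b_{0,\pi}^2=\hat D/2\mp\rmi\hat A\hat B$, the zero-mode term is
$-\hat D^\dagger\hat D-4\hat n_A\hat n_B$. On states with $n_q=n_{-q}$ for all
pairs, and with $\hat p=\sum_{0<q<\pi}\hat n_q$, we obtain
\begin{multline}\label{eq:Vres}
\Vres=E_*+\frac1{2L}\Bigl[\hat Q^\dagger\hat Q+\hat Q^\dagger\hat D
+\hat D^\dagger\hat Q\\
-4\hat n_A\hat n_B-4\hat p-6\hat Y\Bigr],
\end{multline}
where $\hat Y=\sum_{0<q<\pi}\hat n_q(\hat n_q-1)$.

\subsection{Self-averaging}

By the multinomial theorem, $(\hat Q^\dagger)^p\ket0$ is the equal-amplitude
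superposition of all ways of distributing $p$ pairs among the $M$ pair modes. Its
normalized version $\ket p$ satisfies
\begin{equation}\label{eq:Q}
\begin{split}
\hat Q^\dagger\ket p&=2\sqrt{(p+1)(p+M)}\,\ket{p+1},\\
\hat Q\ket p&=2\sqrt{p(p+M-1)}\,\ket{p-1}.
\end{split}
\end{equation}
Hence every term of Eq.~\eqref{eq:Vres} except $\hat Y$ preserves $\W$.

Write $(a)_r$ for the falling and $a^{(r)}$ for the rising factorial. The
generating function $\sum_j(j)_r\xi^j=r!\,\xi^r(1-\xi)^{-r-1}$ gives, in the
state $\ket p$,
\begin{equation}\label{eq:mom}
\Bigl\langle\prod_q(\hat n_q)_{r_q}\Bigr\rangle
=\frac{(p)_r}{M^{(r)}}\prod_qr_q!,\qquad r=\sum_qr_q ,
\end{equation}
with $q$ running over distinct pairs. Since $p/M\le2n$, all moments of
$\hat n_q$ are bounded uniformly in $L$. The mean of $\hat Y$ is
$4p(p-1)/L$. Nonresonant terms change the eigenvalue of $\hat H_0$ and have no
matrix elements within $\W$, so this proves Eq.~\eqref{eq:VW}.

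The covariance of two different terms of $\hat Y$ is
$4[(p)_4/M^{(4)}-((p)_2/M^{(2)})^2]\le0$. The variance of $\hat Y$ is therefore
at most $CL$. On $\W$ we have $\Vres=\VW+\hat R$ with
\begin{equation}\label{eq:R}
\hat R=-\frac3L\Bigl[\hat Y-\frac4L\hat p(\hat p-1)\Bigr].
\end{equation}
As $\hat R$ commutes with $\hat n_A$, $\hat n_B$, and $\hat p$, it follows that
\begin{equation}\label{eq:Rbound}
\|\hat R\psi\|\le CL^{-1/2}
\end{equation}
for all normalized $\psi\in\W$.

\subsection{Hidden symmetries}\label{app:sym}

The operator $\Vres$ commutes with every $\hat n_q-\hat n_{-q}$ and with all
permutations of the $M$ pairs. The states $\ket{\pi_m}$ belong to the
permutation-symmetric sector with $n_q=n_{-q}$. There are at most
$\rme^{\pi\sqrt{2p/3}}$ partitions of $p$ \cite{Apostol}, so this sector has
dimension at most
\[
d_N=(N+1)^2\,\rme^{\pi\sqrt{N/3}}.
\]
This is an exponential reduction of the Hilbert space, whereas the spatial
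symmetries reduce it by a factor of order $L$.

Now fix $N$ and $L$ and let $U\to0$. The eigenvalues of $\hat H$ that emerge from
$\ker\hat H_0$ form clusters $Ue+O(U^2)$, labeled by the eigenvalues $e$ of
$\Vres$ on $\ker\hat H_0$, and the spectral projectors of the clusters converge
to those of $\Vres$ \cite{Kato}. In this limit one cluster therefore carries a
weight of at least $1/d_N$ of $\ket{\pi_m}$. The cluster is a single eigenstate
if $e$ is simple on $\ker\hat H_0$, which we do not prove.

\section{Control of the nonresonant terms}\label{app:nonres}

We remove the nonresonant terms by a truncated Schrieffer-Wolff transformation.
Operator norms are too crude for this purpose, so we first introduce a norm
adapted to $\W$. In this appendix all polynomials have degree bounded in terms of
$\delta$, and $\psi\in\W$ is normalized.

\subsection{A norm for polynomials}

A \emph{word} $w$ is a product of operators $\hat b_q^\dagger$ and $\hat b_q$ in
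any order. We give $\hat b_q^\dagger$ the label $q$ and $\hat b_q$ the label
$-q$, so that $w(\bk)$ has the labels $\bk$. If $s$ of the labels are zero
modes, the \emph{weight} of $w$ is $\mu(w)=L^{s/2}$. Its \emph{charge} $\bc(w)$
is the multiset of band labels that remains after all opposite pairs $q,-q$ have
been cancelled. For a formal sum $F=\sum_wF_ww$ we define
\begin{equation}
f_\bc=\sum_{w:\,\bc(w)=\bc}|F_w|\,\mu(w),\qquad
\tn F^2=\sum_\bc f_\bc^2 .
\end{equation}
This norm has the two properties
\begin{equation}\label{eq:norm}
\|F\psi\|\le C\tn F,\qquad\tn{FG}\le C\tn F\,\tn G .
\end{equation}

For the first, let $w$ have length $d$. Then $w^\dagger w$ is diagonal in the
momentum Fock basis and is bounded by the product of $\hat n_q+d$ over the modes
of its letters. Each zero-mode factor is at most $CL$, and the product of the
other factors has bounded expectation by Eq.~\eqref{eq:mom}. Thus
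$\|w\psi\|\le C\mu(w)$. Moreover, $w\psi$ is a joint eigenvector of all
$\hat n_q-\hat n_{-q}$, with eigenvalues given by $\bc(w)$. Words of different
charge therefore produce orthogonal vectors.

The second property is a version of Bonami's inequality \cite{Bonami}, and we
include the short proof. Two charges can be written as $\bu\cup\bv$ and
$\bu'\cup(-\bv)$ with $\bv$ maximal, and they then combine to $\bu\cup\bu'$. Any
charge splits into two parts in a bounded number of ways. Together with the
Cauchy-Schwarz inequality in $\bv$, this gives
\begin{align*}
\tn{FG}^2&\le C\sum_{\bu,\bu'}
\Bigl(\sum_\bv f_{\bu\cup\bv}\,g_{\bu'\cup(-\bv)}\Bigr)^2\\
&\le C\sum_{\bu,\bv}f_{\bu\cup\bv}^2\sum_{\bu',\bv'}g_{\bu'\cup\bv'}^2
\le C\tn F^2\tn G^2 .
\end{align*}

\subsection{Counting near resonances}

We claim that, for all $\xi>0$,
\begin{equation}\label{eq:count}
\frac1{L^2}\sum_{0<|\Omega(\bk)|\le\xi}\mu(\bk)^2\le CL\,\xi^{2/3}.
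\end{equation}
For a nonresonant quartet write
\[
(k_1+k_2,\,k_1+k_3,\,k_2+k_3)=\frac{2\pi}L(i_1,i_2,i_3)
\]
with $0<|i_\alpha|\le L/2$. These integers determine $\bk$ up to two choices.
Equation~\eqref{eq:Omega} gives $|\Omega|\ge|i_1i_2i_3|/L^3$. Put $X=\xi L^3$. A
nonresonant quartet contains $s\le2$ zero modes, and we treat the three cases
separately.

For $s=0$, the number of triples with $|i_1i_2i_3|\le X$ is at most
$X^{2/3}(2\sum_{i\le L}i^{-2/3})^3\le C\xi^{2/3}L^3$.

For $s=1$, we may assume by symmetry that $k_4\in\{0,\pi\}$. Then
$i_1+i_2+i_3=0$ modulo $L$. Ordering $|i_1|\le|i_2|\le|i_3|$, we have
$|i_1|\,i_2^2\le X$, and $i_3$ is fixed up to two choices. The number of triples
is at most $C\sum_{i\le X^{1/3}}(X/i)^{1/2}\le C\xi^{2/3}L^2$.

For $s=2$, the quartet is a permutation of $(0,\pi,k,\pi-k)$ and
$\Omega=4\sin k$. There are at most $CL\min(\xi,1)$ such quartets.

Multiplying by $\mu^2=L^s$ proves Eq.~\eqref{eq:count}. A dyadic decomposition
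in $|\Omega|$ then gives
\begin{equation}\label{eq:tail}
\frac1{L^2}\sum_{|\Omega|>U}\frac{\mu^2}{|\Omega|^{a}}\le CL\,U^{2/3-a},
\qquad a=1,2 .
\end{equation}

We now split $\hat V=\Vres+\hat V_\le+\hat V_>$ according to $\Omega=0$,
$0<|\Omega|\le U$, and $|\Omega|>U$, and define
\begin{equation}
\hat S=\frac1{2L}\sum_{|\Omega|>U}\frac{w(\bk)}{\Omega(\bk)},\qquad
\sigma=L^{1/2}U^{1/3}\le L^{-\delta/3}.
\end{equation}
By construction $[\hat H_0,\hat S]=\hat V_>$. No labels cancel in a nonresonant
quartet, so each charge comes from a bounded number of such quartets. Hence
Eqs.~\eqref{eq:count} and \eqref{eq:tail} imply
\begin{equation}\label{eq:sizes}
\tn{\hat V_\le}+U\tn{\hat S}\le C\sigma,\qquad\tn{\hat V_>}\le C\sqrt L .
\end{equation}
The resonant quartets are permutations of $(k,-k,k',-k')$. They have zero charge
and total weight at most $CL^2$, so $\tn{\hat V}\le CL$. Those that contain a
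given band label have total weight at most $CL$.

\subsection{The commutator}

We next show that
\begin{equation}\label{eq:comm}
U\tn{[\hat V,\hat S]}\le C\sigma .
\end{equation}
Only absolute values of coefficients enter, so the same bound holds for
$[\hat V_>,\hat S]$. Let $\bk$ be a quartet of $\hat S$ and $\bk'$ one of
$\hat V$. By the Leibniz rule, $[w(\bk'),w(\bk)]$ is a sum of at most 16 words
with coefficients $\pm1$. Each is obtained by deleting one label from $\bk$ and
the opposite label from $\bk'$. There are three kinds of terms.

(i) If the deleted labels are zero modes, the weight drops by a factor $L$. These
terms have norm at most $CL^{-1}\tn{\hat V}\,\tn{\hat S}\le C\tn{\hat S}$.

(ii) If they are band labels and $\bk'$ is resonant, the charge is that of $\bk$.
For given $\bk$, the sum of $\mu(\bk')/L$ over the possible $\bk'$ is bounded.
These terms also have norm at most $C\tn{\hat S}$.

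(iii) Suppose that they are band labels and $\bk'$ is nonresonant. Up to order,
write $\bk=(\bu,\bv)$ and $\bk'=(\bu',-\bv)$, where $\bv$ is a maximal list of
cancelling band labels. It is nonempty. The lists $\bu$ and $\bu'$ have equal
length and opposite sums, and the charge determines them up to a bounded number
of choices. Put $f=\mu/(L|\Omega|)$ for quartets of $\hat S$ and $g=\mu/L$ for
nonresonant quartets, with $f=0$ and $g=0$ otherwise. The squared norm of these
terms is at most
\begin{equation}\label{eq:fg}
C\sum_{\bu,\bu'}\Bigl(\sum_\bv f(\bu,\bv)\,g(\bu',-\bv)\Bigr)^2 .
\end{equation}

First let $\bu'$ contain a band label. For fixed $\bu$, the sums of $\bv$ and of
$\bu'$ are both prescribed. If $\bu'$ contains $s$ zero modes, this leaves at
most $CL^{2-s}$ choices of $(\bu',\bv)$, each with $g^2\le L^{s-2}$. By the
Cauchy-Schwarz inequality, this part of \eqref{eq:fg} is at most
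$C\sum f^2\le C\sigma^2/U^2$.

Now let $\bu'$ contain no band label. It is then empty, a single zero mode, or
$(0,\pi)$. We bound the square root of this part of \eqref{eq:fg} by the plain
sum $C\sum fg$. If $\bu$ also contains no band label, then $\mu(\bk')=\mu(\bk)$,
and Eq.~\eqref{eq:tail} with $a=1$ gives $CLU^{-1/3}$. The only other possibility
is $\bu'=(0,\pi)$ with $\bu=(k,\pi-k)$ for a band label $k$. In that case $g=1$,
$\mu(\bk)=1$, and $|\Omega|\ge|i_2i_3|/L^2$, so that
\[
\sum fg\le\frac{C}{LU^{1/3}}\sum_{i_2,i_3}
\Bigl(\frac{L^2}{|i_2i_3|}\Bigr)^{2/3}\le CLU^{-1/3}.
\]
Since $U\cdot LU^{-1/3}=\sigma^2\le\sigma$, Eq.~\eqref{eq:comm} follows.

\subsection{Dressing}

Choose an integer $r\ge1+3/(2\delta)$, so that $\sigma^r\sqrt L\le\sigma$, and
set
\[
\hat E=\sum_{j=0}^r\frac{(-U\hat S)^j}{j!}.
\]
Equations~\eqref{eq:norm} and \eqref{eq:sizes} give
$\|(\hat E-1)\psi\|\le C\sigma$. We use $\hat H_0\psi=0$ and
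$[\hat H_0,\hat S]=\hat V_>$, and commute $\hat V$ and $\hat V_>$ to the right of
all factors $\hat S$. This yields
\begin{multline}\label{eq:ident}
U^{-1}\bigl(\hat H\hat E-U\hat E\VW\bigr)\psi
=\hat E(\hat R+\hat V_\le)\psi\\
+\frac{(-U\hat S)^r}{r!}\hat V_>\psi+\hat Z\psi .
\end{multline}
Here $\hat Z$ is a sum of a bounded number of products. Each consists of one
factor $U[\hat V,\hat S]$ or $U[\hat V_>,\hat S]$ and at most $r-1$ factors
$U\hat S$.

By Eqs.~\eqref{eq:norm}, \eqref{eq:sizes}, and \eqref{eq:comm}, the terms
containing $\hat V_\le$, $\hat V_>$, or $\hat Z$ have norm at most $C\sigma$. The
operator $\hat R$ is the sum of $-3\hat Y/L$, with $\tn{\hat Y/L}\le C$, and of a
bounded operator that preserves $\W$. Hence
$\|(\hat E-1)\hat R\psi\|\le C\sigma$. With Eq.~\eqref{eq:Rbound} we arrive at
\begin{equation}\label{eq:inter}
\|(\hat H\hat E-U\hat E\VW)\psi\|\le CU\varepsilon .
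\end{equation}
This proves Eq.~\eqref{eq:quasi} with $\tilde\phi=\hat E\phi$. It also bounds the
time derivative of $\rme^{\rmi\hat Ht}\hat E\,\rme^{-\rmi U\VW t}\psi$ by
$CU\varepsilon$. Integrating in time and removing $\hat E$ at both ends proves
Eq.~\eqref{eq:main}.

\section{Condensation and entanglement in the scar subspace}\label{app:cond}

Let $\hat N_0=\hat n_A+\hat n_B$. The operator $\hat D/2$ is the product of the
annihilators of the two independent modes $(\hat B\pm\hat A)/\sqrt2$. Therefore
$\hat D^\dagger\hat D\le\hat N_0^2$, and likewise
$4\hat n_A\hat n_B\le\hat N_0^2$. We also have
\[
\hat Q^\dagger\hat D+\hat D^\dagger\hat Q\ge
-\tfrac12\hat Q^\dagger\hat Q-2\hat D^\dagger\hat D .
\]
By Eq.~\eqref{eq:Q}, $\hat Q^\dagger\hat Q=2\hat p(2\hat p+L-4)$ on $\W$. In
terms of $\hat u=\hat N_0/L\in[0,n]$, Eq.~\eqref{eq:VW} then gives
\begin{align*}
\frac4L(\VW-E_*)&\ge(n-\hat u)(n-\hat u+1)-6\hat u^2-C/L\\
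&\ge n(n+1)-(7n+1)\hat u-C/L .
\end{align*}
Since $(n+1)/(7n+1)>1/7$, this proves Eq.~\eqref{eq:cond} for large $L$.

The dimer states satisfy $\langle\VW\rangle=E_*-2m(N-m)/L\le E_*$. To count
eigenvalues, consider the basis states \eqref{eq:W} with even $p$ and
$p(p+M-1)\le n_An_B$. The matrix of $\VW$ on their span is diagonal, with entries
at most $E_*$. They include all states with $n_A,n_B\ge N/4$ and even $p$ below a
sufficiently small multiple of $L$. By the min-max principle, $\VW$ has at least
$L^2/C$ eigenvalues not exceeding $E_*$.

Finally, every state in $\W$ is a polynomial in $\hat A^\dagger$,
$\hat B^\dagger$, and $\hat\eta^\dagger$ applied to the vacuum. Each of these
operators is a sum of on-site terms, so it splits into two commuting parts under
any bipartition. Expanding the polynomial produces at most $(N+1)^3$ different
monomials on either side. This bounds the Schmidt rank, and the entropy is at
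most $3\ln(N+1)$.

\section{Uniform stability exponents for weak interactions}\label{app:lyap}

The mean-field equation is
\[
\rmi\dot\psi_l=-J(\psi_{l-1}+\psi_{l+1})+U|\psi_l|^2\psi_l .
\]
We normalize its solutions to the mean density $n$. The symmetric ordering used
in Ref.~\cite{HRS} replaces $n$ by $n+1/2$ in this appendix. Linearize about a
staggered dimer with fixed $0<z\le1$, and put
$\chi_\pm=(\psi_2^2\pm\psi_1^2)/2$. The Fourier components of the deviation,
defined like $\hat b_q$, obey
\begin{multline*}
\rmi\dot u_q=(2J\sin q+2Un)u_q+U\chi_-u_{-q}^*\\
-2Unz\,u_{q+\pi}+U\chi_+u_{\pi-q}^* .
\end{multline*}
In the frame that rotates with $\psi_1$, the coefficients have the period
$\pi/(Unz)$.

The system closes on $(u_q,u_{-q}^*,u_{q+\pi},u_{\pi-q}^*)$. The first two
components have the free frequency $2J\sin q$ and the last two have
$-2J\sin q$. After these rotations are removed, the couplings in the second line
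oscillate at $4J\sin q$, and $|\sin q|\ge4/L$ for band modes. One integration by
parts shows that they change the $4\times4$ monodromy matrix by $O(UL/J)$.
Without them, each of the two blocks evolves, up to a scalar phase, according to
\[
\rmi\dot u_q=2Un\,u_q+U\chi_-u_{-q}^* ,
\]
which depends neither on $q$ nor on $L$. Eigenvalues are uniformly continuous on
bounded sets of matrices. As $UL/J\to0$, the real parts of all band-mode Floquet
exponents, divided by $U$, therefore approach one pair of opposite values, the
same as for $L=4$.

For $z=1$ we have $\chi_-=-n\rme^{-4\rmi Unt}$. The substitution
$u_q=\rme^{-2\rmi Unt}v_q$ gives $\rmi\dot v_q=-Unv_{-q}^*$, so $\lambda=nU$.
Quantized, this equation describes two-mode squeezing of each of the $M$ pairs,
with the vacuum probability $(\cosh\lambda t)^{-2M}$ quoted in the main text.

\section{Dynamics of the maximally imbalanced dimer}\label{app:dyn}

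\subsection{Collective classical limit}

By Eq.~\eqref{eq:main} it suffices to study $\rme^{-\rmi\VW\tau}\ket{\pi_0}$. We
use a Holstein-Primakoff representation \cite{HP}, in which $p$ and $n_B$ are the
occupations of two oscillators with
$[\hat c,\hat c^\dagger]=[\hat\beta,\hat\beta^\dagger]=1/L$. The state
$\ket{\pi_0}$ is their vacuum. With $\hat x=2\hat c^\dagger\hat c$ and
$\hat y=n-\hat x-\hat\beta^\dagger\hat\beta$, Eq.~\eqref{eq:Q} gives
\[
\hat Q^\dagger\hat D=L^2\hat c^\dagger\sqrt{2(1+\hat x)-4/L}\,
\Bigl[\hat\beta^2-\sqrt{\hat y(\hat y-1/L)}\Bigr].
\]
We extend $\VW-E_*$ by zero to the unphysical states with $y<0$. Then
$(\VW-E_*)/L$ is a finite sum of monomials in the oscillator operators, multiplied
by bounded functions of $\hat x$, $\hat y$, and $1/L$ that are smooth for $y>0$.
Its leading symbol is
\begin{multline}\label{eq:h}
h=\tfrac12x(x+1)-2y|\beta|^2\\
+\sqrt{2(1+x)}\;\mathrm{Re}\bigl[c^*(\beta^2-y)\bigr].
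\end{multline}
The classical equations are $\rmi\dot c=\partial h/\partial c^*$ and
$\rmi\dot\beta=\partial h/\partial\beta^*$, where the dot now refers to $\tau$.
We show below that the solution starting at the origin has $\beta=0$ and
$y>n/3$ at all times.

We apply Hepp's argument \cite{Hepp} along this solution. Displace the
oscillators by the classical trajectory and expand $\VW$ to second order in the
fluctuations, which are of size $L^{-1/2}$. The scalar terms give a phase, and
the linear terms cancel against the time derivative of the displacement. The
quadratic terms generate a Gaussian state whose covariance, in units of $1/L$,
does not depend on $L$. The Taylor remainders of the bounded functions above are
globally bounded by $C(|\hat x-x|+|\hat y-y|)^3$. All omitted terms of $\VW$
therefore have norm $O(L^{-1/2})$ on this Gaussian state.

Duhamel's formula now shows that, on bounded intervals of $\tau$, the evolved
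state is a Gaussian up to a phase and a norm error $O(L^{-1/2})$. This Gaussian
is centered on the classical trajectory and squeezed by the linearized flow.

\subsection{Waveform and period}

The plane $\beta=0$ is invariant. In it, put $c=\sqrt{x/2}\,\rme^{-\rmi\varphi}$
and $G=x(x+1)$. Then $h=G/2-y\sqrt G\cos\varphi$ and
$\dot x=-2y\sqrt G\sin\varphi$, so
\begin{equation}\label{eq:xdot}
\dot x^2=G\,\bigl[4(n-x)^2-G+4h\bigr]-4h^2 .
\end{equation}
The origin has $h=0$ and is not a fixed point, because $\nabla h\neq0$ there. On
its orbit,
\[
\dot x^2=3x(1+x)(x_--x)(x_+-x),
\]
with $x_\pm$ from Eq.~\eqref{eq:xpm}. Since $x_+>2n$ and $x_+x_-=4n^2/3$, we have
$x_-<2n/3$ and $x_-/x_+<1/3$. In particular, $y>n/3$.

The substitution $x/(1+x)=v^2x_-/(1+x_-)$ gives
\[
\dot v^2=\omega^2(1-v^2)(1-\kappa^2v^2).
\]
Thus $v=\mathrm{sn}(\omega\tau,\kappa)$, which is Eq.~\eqref{eq:wave}. The orbit
passes through the origin once per period $\tau_0=UT=2K(\kappa)/\omega$. For
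$n\to\infty$ we have $\omega=n+O(1)$ and $1-\kappa^2=n^{-1}+O(n^{-2})$. The
expansion $K=\ln(4/\sqrt{1-\kappa^2})+o(1)$ then gives Eq.~\eqref{eq:period}.

It remains to identify $x$ with a site occupancy. The state $\ket{\pi_0}$ is
invariant up to a sign under translation by two sites. The occupancy of an even
site is therefore $2/L$ times the population of the even sublattice. This
observable is bounded by $2n$, so the norm approximations apply to it. In $\W$ we
have $\langle\hat b_q^\dagger\hat b_{q'}\rangle=0$ for $q\ne q'$ unless both are
zero modes. The occupancy is thus $2\langle\hat p+\hat n_B\rangle/L$, which tends
to $x(\tau)$.

\subsection{Height of the revivals}

If $\tau$ is not a multiple of $\tau_0$, the Gaussian is displaced from the
origin by of the order of $\sqrt L$ times its width, and the return probability
tends to zero. At $\tau=j\tau_0$ the displacement vanishes. As $h$ is even in
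$\beta$, the linearized flow splits into a $c$ block and a $\beta$ block. A block
with singular values $\rme^{\pm\rho}$ squeezes the vacuum and contributes a factor
$1/\cosh\rho$ to the return probability.

In the $\beta$ block, $\rmi\dot\beta$ is the sum of a real multiple of $\beta$
and of $\sqrt{2(1+x)}\,c\,\beta^*$. Hence $|\rmd\ln|\beta|/\rmd\tau|\le\sqrt G$
and $\rho\le jI$, where
\begin{align}
I&=\int_0^{\tau_0}\!\sqrt G\,\rmd\tau
=\frac2{\sqrt3}\int_0^{x_-}\!\frac{\rmd x}{\sqrt{(x_--x)(x_+-x)}}\nonumber\\
&=\frac2{\sqrt3}\ln\frac{\sqrt{x_+}+\sqrt{x_-}}{\sqrt{x_+}-\sqrt{x_-}}\nonumber\\
&<\frac2{\sqrt3}\ln(2+\sqrt3)<1.53 .\label{eq:I}
\end{align}

The $c$ block is the monodromy of a periodic orbit with one degree of freedom. It
is a shear of strength $j\zeta$, with
$\zeta=|\nabla h|^2|\rmd\tau_0/\rmd h|$. Here the gradient is taken at the origin
in the canonical coordinates $\sqrt2(\mathrm{Re}\,c,\mathrm{Im}\,c)$, so
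$|\nabla h|=n$. For such a shear, $\cosh\rho=(1+j^2\zeta^2/4)^{1/2}$.

The period is a contour integral around two simple roots of the quartic
\eqref{eq:xdot}, and is analytic in its coefficients. The term $-4h^2$ thus does
not affect $\rmd\tau_0/\rmd h$ at $h=0$. Without this term, the calculation above
applies with $x_\pm=(8n+1\pm\sqrt\Delta)/6$ and $\Delta=16n^2+16n+1-48h$. It gives
\[
\tau_0=2\int_0^{\pi/2}\frac{\rmd\theta}
{\sqrt{\omega^2\cos^2\theta+\omega'^2\sin^2\theta}},
\]
where $\omega^2=n^2+h+3x_+/4$ and
$\omega'^2=\omega^2(1-\kappa^2)=\sqrt\Delta/4$. For $n\ge1$ and $h=0$,
\[
\Bigl|\frac{\rmd\ln\omega}{\rmd h}\Bigr|
=\frac{1-3/\sqrt\Delta}{2\omega^2}\le\frac1{2n^2},\quad
\Bigl|\frac{\rmd\ln\omega'}{\rmd h}\Bigr|=\frac{12}\Delta\le\frac3{4n^2}.
\]
The integral representation shows that $|\rmd\ln\tau_0/\rmd h|$ is at most the
larger of these two numbers, and that $\tau_0\le\pi/\omega'$. Consequently
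\[
\zeta\le\tfrac34\tau_0\le\tfrac{3\pi}2\,33^{-1/4}<2 .
\]
Multiplying the factors of the two blocks proves Eq.~\eqref{eq:rev}.

\subsection{Asymptotic eigenstates concentrated on the unstable mode}

We adapt the tube-state construction of Ref.~\cite{HRS} to the collective orbit.
Take a smooth, real, compactly supported function $\vartheta\neq0$ and define
\[
\phi_e=\int\rmd\tau\;\vartheta(\tau/\tau_*)\,
\rme^{\rmi(e-\VW)\tau}\ket{\pi_0}.
\]
Let $\hat O=1-\hat n_A/N\ge0$. Plancherel's theorem and an integration by parts
give
\begin{align*}
\int\rmd e\,\langle\phi_e|\hat O|\phi_e\rangle
&=2\pi\int\rmd\tau\,\vartheta(\tau/\tau_*)^2\langle\hat O\rangle_\tau,\\
\int\rmd e\,\|(\VW-e)\phi_e\|^2
&=\frac{2\pi}{\tau_*^2}\int\rmd\tau\,\vartheta'(\tau/\tau_*)^2 .
\end{align*}
The first identity also holds with $\hat O$ replaced by $1$. There is therefore
an $e$ for which the normalized state $\phi\propto\phi_e$ satisfies
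\[
\langle\hat O\rangle_\phi+\tau_*\|(\VW-e)\phi\|^2\le
\frac{\int\rmd\tau\,\vartheta^2\langle\hat O\rangle_\tau}
{\int\rmd\tau\,\vartheta^2}+O(1/\tau_*),
\]
with an error term independent of $L$.

Let $L\to\infty$ and then $\tau_*\to\infty$. The right-hand side tends to the
period average of $x/n$. Since $x\le\sqrt G$, Eq.~\eqref{eq:I} bounds this average
by $I/(n\tau_0)<1.53/(\lambda T)$. If $\tau_*$ grows sufficiently slowly with $L$,
we thus obtain states with $\|(\VW-e)\phi\|\to0$ that satisfy
Eq.~\eqref{eq:strong}. By Eq.~\eqref{eq:inter}, the dressed states $\hat E\phi$
have energy width $o(U)$ with respect to $\hat H$. They also satisfy
Eq.~\eqref{eq:strong}, because $\|(\hat E-1)\phi\|\to0$.

\end{document}
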